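\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Op}{\operatorname{Op}_h}
\newcommand{\av}[1]{\big[\!\big[\,#1\,\big]\!\big]}
\numberwithin{equation}{section}

\title{A Borg--Levinson theorem for sub-Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a bounded potential added to the sub-Laplacian of a Carnot group is determined, in an arbitrary bounded open set, by the Dirichlet eigenvalues and the conormal derivatives of the eigenfunctions. The same holds for real-analytic H\"ormander vector fields under a convexity condition. Finitely many eigenpairs may be unknown, and the others need to be known only asymptotically. On groups of step two, the recovery is H\"older stable.
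\end{abstract}

\maketitle

\section{Introduction}

The Dirichlet eigenvalues of $-\Delta+q$ in a bounded domain and the normal derivatives of its eigenfunctions determine $q$. This extension of the theorem of Borg and Levinson to several dimensions is due to Nachman, Sylvester and Uhlmann \cite{NSU} and to Novikov \cite{No}. Alessandrini and Sylvester \cite{AS} proved H\"older stability, and Isozaki \cite{Is} showed that finitely many eigenpairs can be left out. Choulli and Stefanov \cite{CS} obtained uniqueness and stability from data known only asymptotically. Their hypotheses were weakened by Kavian, Kian and Soccorsi \cite{KKS}, and simple Riemannian manifolds were treated in \cite{BCDKS}. On general Riemannian manifolds, uniqueness follows from the boundary control method \cite{BK,KK}.

These results concern elliptic operators. For a sum of squares of vector fields, the simplest example being the sub-Laplacian of the Heisenberg group, the two standard approaches meet obstacles. The boundary control method rests on Tataru's unique continuation theorem \cite{Ta}. A hypoelliptic version of that theorem is available for analytic coefficients \cite{LL}, but Bahouri \cite{Ba} showed that adding a smooth, possibly complex, potential can destroy unique continuation. The other approach goes through the Calder\'on problem at a fixed frequency. On the Heisenberg group, this problem was studied recently by Dairbekov \cite{Da}. He solved its linearization at $q=0$ and proved uniqueness under structural assumptions, such as quasianalyticity of the difference of the potentials or independence of the central variable.

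Some of the related integral geometry is understood. Strichartz \cite{St} found that integrals over horizontal lines do not in general determine a function on the Heisenberg group. Flynn \cite{F1,F2} proved that integrals over all geodesics do, and obtained injectivity and stability results on H-type groups. Mazzucchelli, Salo and Tzou \cite{MST} proved a general support theorem for analytic families of curves. Combining it with \cite{OSSU}, they recovered smooth potentials, given their boundary jets, from the Cauchy data of analytic operators of real principal type. Sub-Laplacians and their wave operators have double characteristics and are not in this class. To our knowledge, no theorem of Borg--Levinson type for general potentials was known for a non-elliptic sub-Laplacian, even on the three-dimensional Heisenberg group.

In this paper we prove such a theorem for every Carnot group, every bounded open set and all bounded real potentials. It is a special case of Theorem~\ref{thm_u}, which covers real-analytic vector fields under a convexity condition. Theorem~\ref{thm_s} gives H\"older stability in step two. Both are derived from Theorem~\ref{thm_x}, which holds for all smooth H\"ormander vector fields and bounds the geodesic X-ray transform of the difference of two potentials by the asymptotic distance of their eigenvalues.

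Following Isozaki \cite{Is}, we use the Born approximation at a large complex frequency. Its error is controlled by self-adjointness alone, so no unique continuation for the perturbed operator is needed. We compare two spectral series by the three-term splitting of \cite{CS}, in the form given to it in \cite{KKS}. Plane waves are replaced by an operator-valued solution of the semiclassical Schr\"odinger equation, measured in the Hilbert--Schmidt norm. With this choice, caustics and characteristic boundary points play no role, and we need no regularity of the boundary and no continuity of the potentials.

\section{Main Results}

Let $M$ be a smooth manifold without boundary, of dimension $N\ge2$, with a smooth positive density $dx$. Let $X_1,\dots,X_r$ be smooth real vector fields which, with their iterated brackets, span every tangent space. Set
\[
L=\sum_{j=1}^r X_j^*X_j,\qquad H(x,\xi)=\frac12\sum_{j=1}^r\langle\xi,X_j(x)\rangle^2 .
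\]
We denote by $\Phi_t$ the Hamiltonian flow of $H$, and by $\pi:T^*M\to M$ the projection. A \emph{normal geodesic} is a curve $t\mapsto\pi\Phi_t(x,\xi)$ with $H(x,\xi)>0$.

Let $\Omega\subset M$ be open and relatively compact. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, and $\|f\|_1^2=\|f\|^2+\sum_j\|X_jf\|^2$. Let $S^1_0$ be the completion of $C_c^\infty(\Omega)$ in this norm. For a real $q\in L^\infty(\Omega)$, the bilinear form
\[
a_q(f,g)=\int_\Omega\Big(\sum_j X_jf\,X_jg+qfg\Big)dx
\]
on $S^1_0$ defines the self-adjoint Dirichlet realization $A(q)$ of $L+q$. By the subelliptic estimate, $S_0^1$ embeds compactly in $L^2(\Omega)$. Hence $A(q)$ has an orthonormal basis of real eigenfunctions $\phi_k$, with eigenvalues $\lambda_k\to\infty$. The \emph{conormal derivative} of $\phi_k$ is the distribution
\begin{equation}\label{psi}
\psi_k(f)=a_q(\phi_k,f)-\lambda_k\int_\Omega\phi_kf\,dx=\int_\Omega\phi_k\,(L+q-\lambda_k)f\,dx,\qquad f\in C^\infty(M).
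\end{equation}
It is supported in $\partial\Omega$. Where the boundary is smooth and non-characteristic, it is the usual conormal derivative. We measure it in the norm
\[
\|\psi\|_*=\sup\{|\psi(f)|:\ f\in C^\infty(M),\ \|f\|_1\le1\},
\]
which is finite by \eqref{psi}. For the Laplacian in a smooth domain, this is the $H^{-1/2}(\partial\Omega)$ norm.

Let $q_1,q_2\in L^\infty(\Omega)$ be real, and let $0\le\delta<\infty$. We say that their spectral data are \emph{$\delta$-close} if, for some choice of the two bases, after finitely many eigenpairs are discarded from each and the others are renumbered,
\begin{equation}\label{close}
\limsup_{k\to\infty}|\lambda_k^1-\lambda_k^2|\le\delta,\qquad \sum_k\|\psi_k^1-\psi_k^2\|_*^2<\infty .
\end{equation}
In particular, data which agree with finitely many exceptions are $0$-close. Throughout, $p=q_1-q_2$, extended by zero outside $\Omega$.

A \emph{Carnot group} is a simply connected Lie group $G$ with Lie algebra $\mathfrak g=\mathfrak g_1\oplus\dots\oplus\mathfrak g_s$, where $[\mathfrak g_1,\mathfrak g_j]=\mathfrak g_{j+1}$, $\mathfrak g_s\neq0$ and $\mathfrak g_{s+1}=0$. The integer $s$ is its step, and we always assume that $\dim\mathfrak g_1\ge2$. The $X_j$ are then a basis of $\mathfrak g_1$, declared orthonormal and regarded as left-invariant fields, and $dx$ is the Haar measure. We identify $G$ with $\R^N$ by the exponential map.

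For general vector fields, we use the following convexity condition.
\begin{itemize}
\item[(C)] There is a real $\rho\in C^\infty(M)$ such that, for each $x\in\overline\Omega$, we have $H(x,d\rho(x))>0$, and there is a normal geodesic $\gamma:[t_-,t_+]\to M$, $t_-<0<t_+$, with
\[
\gamma(0)=x,\quad \gamma(t_\pm)\notin\overline\Omega,\quad (\rho\circ\gamma)''(0)>0,\quad \rho(\gamma(t))>\rho(x)\ \text{ for }t\ne0 .
\]
\end{itemize}

\begin{theorem}[Uniqueness]\label{thm_u}
Assume that $M$ and the $X_j$ are real-analytic and that $\Omega$ satisfies {\rm(C)}. If the spectral data of $q_1$ and $q_2$ are $0$-close, then $q_1=q_2$. This applies, in particular, to
\begin{itemize}
\item[(a)] every bounded open subset of every Carnot group;
\item[(b)] every open subset of a small enough neighborhood of a point at which the $X_j$ span a space of dimension at least two.
\end{itemize}
\end{theorem}

Only the vector fields are required to be analytic. The potentials are merely bounded, and neither of them is assumed to be known or small.

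\begin{theorem}[Stability]\label{thm_s}
Let $\Omega$ be a bounded open subset of a Carnot group $G$ of step two, and let $\|q_j\|_{L^\infty(\Omega)}\le C_0$, $j=1,2$. If the spectral data are $\delta$-close, then
\[
\|q_1-q_2\|_{H^{-1}(\R^N)}\le C\delta^{1/32},
\]
where $C$ depends only on $G$, $\Omega$ and $C_0$. If, in addition, $q_1-q_2\in H_0^1(\Omega)$ has norm at most $C_0$, then $\|q_1-q_2\|_{L^2(\Omega)}\le C\delta^{1/32}$.
\end{theorem}

We do not claim that the exponent is optimal. The next theorem requires neither analyticity nor convexity.

\begin{theorem}\label{thm_x}
Assume that the spectral data of $q_1$ and $q_2$ are $\delta$-close, and let $T>0$. For almost every $(x,\xi)\in T^*M$ such that $\gamma(t)=\pi\Phi_t(x,\xi)$, $0\le t\le T$, is a normal geodesic with both endpoints outside $\overline\Omega$, we have
\begin{equation}\label{xray}
\Big|\int_0^Tp(\gamma(t))\,dt\Big|\le\delta\int_0^T\mathbf 1_\Omega(\gamma(t))\,dt .
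\end{equation}
\end{theorem}

\begin{remark}
The constant in \eqref{xray} is sharp: if $q_1-q_2=\delta$ in $\Omega$, the data are $\delta$-close and equality holds.
\end{remark}

\begin{remark}
The three theorems also hold, with $\delta=0$, if the Dirichlet-to-Neumann forms $\Lambda_j(z)$ defined in the next section agree on a set of frequencies which accumulates in the common resolvent set. Indeed, the right-hand side of \eqref{aless} then vanishes for all non-real $z$, and this replaces Lemma~\ref{lem_split}. We leave open the question of uniqueness for general smooth vector fields, or without (C).
\end{remark}

\section{Preliminaries}

For $f\in C^\infty(M)$ and $z$ in the resolvent set of $A(q_j)$, set
\begin{equation}\label{sol}
u_j(z)f=f-(A(q_j)-z)^{-1}(L+q_j-z)f .
\end{equation}
This is the weak solution of $(L+q_j-z)u=0$ in $\Omega$ with $u-f\in S_0^1$. By \eqref{psi}, its Fourier coefficients are
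\begin{equation}\label{coef}
\alpha_k^j(f,z):=\int_\Omega (u_j(z)f)\,\phi_k^j\,dx=\frac{\psi_k^j(f)}{z-\lambda_k^j}.
\end{equation}
Dominated convergence in Parseval's identity shows that $\|u_j(w)f\|\to0$ as $w\to-\infty$.

The Dirichlet-to-Neumann form is $\Lambda_j(z)(f,g)=a_{q_j-z}(u_j(z)f,g)$. It does not change if an element of $S_0^1$ is added to $g$. Taking $u_j(z)g$ in place of $g$, we see that it is symmetric. Taking the other solutions with the same boundary values, we get
\begin{align}
(\Lambda_1(z)-\Lambda_2(z))(f,g)&=\int_\Omega p\,(u_1(z)f)(u_2(z)g)\,dx,\label{aless}\\
(\Lambda_j(z)-\Lambda_j(w))(f,g)&=(w-z)\int_\Omega (u_j(z)f)(u_j(w)g)\,dx=\sum_k\big(b_k^j(z)-b_k^j(w)\big),\label{res}
\end{align}
where $b_k^j(z)=\psi_k^j(f)\psi_k^j(g)/(z-\lambda_k^j)$, and the sum runs over all eigenpairs of $A(q_j)$.

Assume \eqref{close}, and use the numbering fixed there. For $K\ge1$, set
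\[
\psi_k'=\psi_k^1-\psi_k^2,\qquad \delta_K=\sup_{k>K}|\lambda_k^1-\lambda_k^2|,\qquad \eps_K^2=\sum_{k>K}\|\psi_k'\|_*^2 .
\]
Let $\mathcal E_K$ be the finite list of those pairs $(\lambda,\psi)$, of either operator, which were discarded or have index $k\le K$.

\begin{lemma}\label{lem_split}
For $z\notin\R$ and $f,g\in C^\infty(M)$, with $u_j=u_j(z)$,
\begin{align*}
\Big|\int_\Omega p\,(u_1f)(u_2g)\,dx\Big|\le{}&\delta_K\|u_2f\|\,\|u_1g\|+\sum_{(\lambda,\psi)\in\mathcal E_K}\frac{|\psi(f)\psi(g)|}{|z-\lambda|}\\
&+\Big(\sum_{k>K}|\psi_k'(f)|^2\Big)^{1/2}\|u_1g\|+\|u_2f\|\Big(\sum_{k>K}|\psi_k'(g)|^2\Big)^{1/2}.
\end{align*}
\end{lemma}

\begin{proof}
For $k>K$, we have
\[
b_k^1(z)-b_k^2(z)=(\lambda_k^1-\lambda_k^2)\,\alpha_k^2(f,z)\,\alpha_k^1(g,z)+\psi_k'(f)\,\alpha_k^1(g,z)+\alpha_k^2(f,z)\,\psi_k'(g).
\]
By \eqref{coef} and the Cauchy--Schwarz inequality, $\sum_{k>K}|b_k^1(z)-b_k^2(z)|$ is bounded by the first, third and fourth terms on the right in the lemma. The same bound, at a real point $w$, tends to $0$ as $w\to-\infty$. So do the finitely many remaining terms $b^j_k(w)$, and so does \eqref{aless} at $w$. It remains to subtract the two identities \eqref{res}, let $w\to-\infty$, and use \eqref{aless} at $z$.
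\end{proof}

We will also use a local uniqueness theorem for analytic Radon transforms. It is the codimension one case of \cite[Theorems~1.3 and~1.8]{MST}, and goes back to Boman and Quinto \cite{BQ}.

\begin{lemma}\label{lem_mst}
Let $V\subset\R^N$ and $W\subset\R^{N-1}$ be open neighborhoods of the origin. Let $\varphi$ and $a$ be real-analytic real functions on $V\times W$, with $\varphi(0,0)=0$ and $a$ nowhere zero. Assume that, for each $\omega\in W$, the map $x\mapsto(\varphi(x,\omega),\partial_\omega\varphi(x,\omega))$ is a diffeomorphism of $V$ onto its image. Let $f\in L^\infty$ have compact support in $V$ and vanish, near $0$, on one side of a smooth hypersurface through $0$ with conormal $d_x\varphi(0,0)$. If
\[
\int \chi(\varphi(x,\omega))\,a(x,\omega)f(x)\,dx=0
\]
for all $\omega$ near $0$ and all $\chi\in C_c^\infty(\R)$ supported near $0$, then $f=0$ near $0$.
\end{lemma}

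\section{Proof of Theorem~\ref{thm_x}}

It suffices to prove \eqref{xray} almost everywhere near a given point $(x_0,\xi_0)$ as in the theorem. After rescaling $\xi$ and $T$, we may assume that $H(x_0,\xi_0)=1/2$. Choose $\eta>0$ and a compact neighborhood $\mathcal O$ of this point, with $|H-1/2|\le1/8$ on $\mathcal O$, such that $\pi\Phi_t(\mathcal O)$ is disjoint from $\overline\Omega$ for $|t|\le\eta$ and for $|t-T|\le\eta$. On $\mathcal O$, define
\[
Ip=\int_0^Tp\circ\pi\Phi_t\,dt,\qquad \ell=\int_0^T\mathbf 1_\Omega\circ\pi\Phi_t\,dt .
\]

We cut off the $X_j$ outside a compact neighborhood of $\overline\Omega$ and of the sets $\pi\Phi_t(\mathcal O)$, $-\eta\le t\le T+\eta$. This changes neither the $A(q_j)$ nor these trajectories. For $0<h<1$, let $P$ be the Friedrichs extension of $h^2L/2$ in $L^2(M)$. Its semiclassical principal symbol is $H$.

Fix a real $b\in C_c^\infty(\mathcal O)$, and let $B(t)=\Op(b\circ\Phi_{-t})$. Here $\Op$ is a semiclassical quantization built from finitely many charts, so that $B(t)$ has a smooth, compactly supported kernel. Let $\|\cdot\|_h$ be $(2\pi h)^{N/2}$ times the Hilbert--Schmidt norm, and let $D_t=-i\partial_t$. We use the following consequences of the calculus with compactly supported symbols \cite[Chapters~4 and~14]{Zw}. They hold uniformly for $-\eta\le t\le T+\eta$, as $h\to0$, and do not require $P$ to be elliptic.
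\begin{itemize}
\item[(i)] $\|hD_tB+PB-BP\|_h=O(h^2)$.
\item[(ii)] $\|\mathbf 1_\Omega B(t)\|_h=O(h^\infty)$ for $t\notin[0,T]$.
\item[(iii)] $B(t)$ and $hX_jB(t)$ are uniformly bounded on $L^2(M)$.
\item[(iv)] $\|B(t)(P-\frac12)^n\|_h\to\|(H-\frac12)^nb\|_{L^2(T^*M)}$ for each integer $n\ge0$.
\item[(v)] $(2\pi h)^N\operatorname{tr}(\sigma B(t)B(t)^*)\to\int(\sigma\circ\pi\Phi_t)\,b^2\,dx\,d\xi$ for each $\sigma\in L^\infty(M)$.
\end{itemize}
In (v), no continuity of $\sigma$ is needed, because the restriction of the kernel of $(2\pi h)^NBB^*$ to the diagonal converges uniformly.

Let $\chi\in C_c^\infty((-\eta,T+\eta))$ be real and equal to $1$ near $[0,T]$. Set $U(t)=\chi(t)B(t)e^{-itP/h}$. By (i) and (ii),
\begin{equation}\label{quasi}
\|\mathbf 1_\Omega(hD_t+P)U(t)\|_h=O(h^2).
\end{equation}
Fix $\beta>0$ and an orthonormal basis $(v_l)$ of $L^2(M)$. For $E\in\R$, define
\begin{gather*}
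F_\pm(E)=(2\pi h)^{-1/2}\int e^{itE/h}e^{\mp\beta t}U(t)\,dt,\\
f=F_+(E)v_l,\qquad g=\overline{F_-(E)v_l},\qquad z=\frac{2(E+i\beta h)}{h^2}.
\end{gather*}
The functions $f$ and $g$ are smooth. For a quantity $\Theta$ depending on $E$ and $l$, we write
\[
\av{\Theta}=(2\pi h)^N\sum_l\int_\R\Theta\,dE .
\]
The next four estimates follow from Plancherel's theorem in $t$. Their constants may depend on $b$ and $\beta$.

First, since $UU^*=\chi^2BB^*$, (v) gives
\begin{equation}\label{e1}
\begin{gathered}
\av{\int_\Omega pfg\,dx}\to\int b^2\,Ip,\\
\limsup_{h\to0}\av{\|f\|^2}\le\int b^2\ell,\qquad \limsup_{h\to0}\av{\|g\|^2}\le e^{2\beta T}\int b^2\ell .
\end{gathered}
\end{equation}

Second, an integration by parts shows that $(P-E\mp i\beta h)F_\pm(E)$ is obtained by replacing $U$ with $(hD_t+P)U$ in the definition of $F_\pm$. Thus \eqref{quasi} gives $\av{\|(L-z)f\|^2+\|(L-z)g\|^2}=O(1)$. The resolvent in \eqref{sol} has norm at most $1/\operatorname{Im}z=h/(2\beta)$. Therefore
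\begin{equation}\label{e2}
\av{\|u_j(z)f-f\|^2+\|u_j(z)g-g\|^2}=O(h^2),\qquad j=1,2 .
\end{equation}

Third, let $\psi$ be a functional with $\|\psi\|_*<\infty$. The sum $\sum_l|\psi(U(t)v_l)|^2$ is the squared norm of the functional $v\mapsto\psi(U(t)v)$ on $L^2(M)$. By (iii), it is at most $Ch^{-2}\|\psi\|_*^2$. Hence, with $C$ independent of $\psi$,
\begin{equation}\label{e3}
\av{|\psi(f)|^2+|\psi(g)|^2}\le Ch^{N-2}\|\psi\|_*^2 .
\end{equation}

Fourth, for each fixed $n$,
\[
(hD_t+\tfrac12)^n(e^{-\beta t}U)=e^{-\beta t}\chi B(t)(\tfrac12-P)^ne^{-itP/h}+O(h)
\]
in the norm $\|\cdot\|_h$. By (iv), $\limsup_{h\to0}\av{|E-\frac12|^{2n}\|f\|^2}\le C8^{-2n}$, with $C$ independent of $n$. Let $J=[1/4,3/4]$. Applying Chebyshev's inequality and letting $n\to\infty$, we get
\begin{equation}\label{e4}
\av{\mathbf 1_{\R\setminus J}(E)\,\|f\|^2}\to0 .
\end{equation}

We now fix $K$, apply Lemma~\ref{lem_split} for $E\in J$, and average. By \eqref{e1}, \eqref{e2} and \eqref{e4},
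\[
\av{\mathbf 1_J(E)\int_\Omega p\,(u_1(z)f)(u_2(z)g)\,dx}\to\int b^2\,Ip .
\]
In the limit, the first term on the right in the lemma contributes at most $\delta_Ke^{\beta T}\int b^2\ell$. For $(\lambda,\psi)\in\mathcal E_K$, $E\in J$ and $h$ small, we have $|z-\lambda|\ge h^{-2}/4$. By \eqref{e3}, the second term therefore contributes $O(h^N)$. Again by \eqref{e3}, the last two terms contribute at most $Ch^{(N-2)/2}\eps_K\le C\eps_K$, with $C$ independent of $K$. Thus
\[
\Big|\int b^2\,Ip\Big|\le\delta_Ke^{\beta T}\int b^2\ell+C\eps_K .
\]
Let $K\to\infty$, and then $\beta\to0$. We obtain $|\int b^2Ip|\le\delta\int b^2\ell$ for all real $b\in C_c^\infty(\mathcal O)$. Hence $|Ip|\le\delta\ell$ almost everywhere in the interior of $\mathcal O$. \qed

\section{Proof of the uniqueness result}

Assume that $p\ne0$, and let $x_0$ be a point where $\rho$ attains its maximum on $\supp p\subset\overline\Omega$. Let $\gamma(t)=\pi\Phi_t(x_0,\xi_0)$ be the geodesic given by (C). It meets $\supp p$ only at $t=0$. We will show that $p=0$ near $x_0$, which is a contradiction.

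We work in analytic coordinates with $x_0=0$. Set $\nu=d\rho(0)$, so that $\nu\cdot\gamma'(0)=0$. Let $\Sigma$ be a hyperplane through $0$ transversal to $\gamma'(0)$. For $\xi$ near $\xi_0$, the map
\[
\Psi_\xi(y,t)=\pi\Phi_t(y,\xi),\qquad y\in\Sigma,
\]
is an analytic diffeomorphism near a small closed box $Q=\{|y|\le r_0,\ |t|\le t_0\}$. Let $y(x,\xi)$ be the first component of its inverse, and let $a(x,\xi)>0$ be the absolute value of the Jacobian of the inverse. Since $(\rho\circ\gamma)''(0)>0$, Taylor's formula shows that, if $Q$ is small enough,
\begin{equation}\label{taylor}
\rho(\Psi_{\xi_0}(y,t))-\rho(0)\ge\nu\cdot y-C_1|y|^2\qquad\text{on }Q .
\end{equation}

For $(x,\xi)$ near $(0,\xi_0)$, the geodesic $\pi\Phi_t(x,\xi)$, $t_-\le t\le t_+$, has its endpoints outside $\overline\Omega$ and meets $\supp p$ only when $|t|<t_0/2$. By Theorem~\ref{thm_x}, the integral of $p$ over it vanishes for almost all such $(x,\xi)$. This integral is invariant under the flow for small times. By Fubini's theorem, $\int_{-t_0}^{t_0}p(\Psi_\xi(y,t))\,dt=0$ for almost all $(y,\xi)\in\Sigma\times\R^N$ near $(0,\xi_0)$. So there is $r_1\in(0,r_0)$ such that
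\begin{equation}\label{first}
\int_{\Psi_\xi(Q)}w(y(x,\xi))\,a(x,\xi)\,p(x)\,dx=0,\qquad w\in C_c(\{|y|<r_1\}),
\end{equation}
for almost all $\xi$ near $\xi_0$. The left-hand side is continuous in $\xi$, so \eqref{first} holds for all $\xi$ near $\xi_0$.

We now assemble these geodesics into hypersurfaces. Let $\langle\cdot,\cdot\rangle_0$ be the bilinear form associated with $2H(0,\cdot)$. Then $\langle\nu,\nu\rangle_0>0$ and $\langle\nu,\xi_0\rangle_0=0$. For covectors $\theta$ near $\nu$, set
\[
\xi(\theta)=\xi_0-\frac{\langle\theta,\xi_0\rangle_0}{\langle\theta,\theta\rangle_0}\,\theta,\qquad
\varphi(x,\theta)=\theta\cdot y-(C_1+1)|y|^2,\quad\text{where } y=y(x,\xi(\theta)).
\]
These functions are analytic, and $\xi(\nu)=\xi_0$. The covectors $d_x\varphi(0,\theta)$ and $\theta$ agree on $\Sigma$, and both annihilate the initial velocity of the geodesic $\pi\Phi_t(0,\xi(\theta))$. Hence
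\[
\varphi(0,\theta)=0,\qquad d_x\varphi(0,\theta)=\theta .
\]
Restrict $\theta$ to $\nu+\omega$, where $\omega$ ranges over a complement of $\R\nu$. Then $x\mapsto(\varphi,\partial_\omega\varphi)$ has an invertible differential at $x=0$, $\omega=0$. So the geometric hypothesis of Lemma~\ref{lem_mst} holds on a small $V\times W$. We take $V$ and $W$ so small that $V\subset\Psi_{\xi(\theta)}(Q)$ for $\omega\in W$.

By \eqref{taylor} and the choice of $x_0$, we have $\varphi(x,\nu)\le-|y(x,\xi_0)|^2$ on $\supp p\cap\Psi_{\xi_0}(Q)$. Since $\gamma$ meets $\supp p$ only at $0$, the origin is the only point of that set where $\varphi(\cdot,\nu)\ge0$. By compactness, the set
\[
\supp p\cap\Psi_{\xi(\theta)}(Q)\cap\{|\varphi(\cdot,\theta)|\le s\}
\]
shrinks to $\{0\}$ as $\theta\to\nu$ and $s\to0$.

Choose $\chi_0\in C_c^\infty(\{|y|<r_1\})$ and $\chi_1\in C_c^\infty(V)$, both equal to $1$ near the origin. Apply \eqref{first} with $\xi=\xi(\theta)$ and $w(y)=\chi_0(y)\chi(\theta\cdot y-(C_1+1)|y|^2)$. If $\theta$ is near $\nu$ and $\chi$ is supported near $0$, both cutoffs equal $1$ on the set above, and we get
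\[
\int\chi(\varphi(x,\theta))\,a(x,\xi(\theta))\,\chi_1(x)p(x)\,dx=0 .
\]
The function $\chi_1p$ vanishes where $\rho>\rho(0)$. By Lemma~\ref{lem_mst}, $p=0$ near $0$. This proves the first statement of the theorem.

It remains to verify (C) in the cases (a) and (b). On a Carnot group, write covectors as elements $\mu\in\mathfrak g^*$ by left translation. A normal geodesic has velocity $v=\sum_j\mu(X_j)X_j$, and Hamilton's equations read
\begin{equation}\label{euler}
\dot\mu(Y)=\mu([v,Y]),\qquad Y\in\mathfrak g .
\end{equation}
If $\mu$ vanishes on $[\mathfrak g,\mathfrak g]$, it is constant. So the lines $t\mapsto x\exp(tX)$, $X\in\mathfrak g_1\setminus0$, are normal geodesics. Let $x'\in\mathfrak g_1$ be the first layer component of $x$. Choose $c\in\mathfrak g_1$ with $c\ne x'$ for all $x\in\overline\Omega$, and set $\rho(x)=|x'-c|^2$. Then $H(x,d\rho)=2\rho(x)>0$ on $\overline\Omega$. Since $\dim\mathfrak g_1\ge2$, there is a unit vector $X\in\mathfrak g_1$ orthogonal to $x'-c$, and $\rho(x\exp(tX))=\rho(x)+t^2$. This proves (C) in case (a).

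In case (b), take coordinates centered at the given point, with $\langle dx_1,dx_1\rangle_0>0$. Choose $\xi_*$ with $\langle\xi_*,\xi_*\rangle_0>0$ and $\langle\xi_*,dx_1\rangle_0=0$. There are $c_1,c_2,t_0>0$ such that all geodesics with initial data near $(0,\xi_*)$ satisfy, for $|t|\le t_0$,
\[
|\gamma'|\ge c_1,\qquad |\gamma''|\le c_2,\qquad |\gamma|\le c_1^2/(2c_2),
\]
and have $\gamma(\pm t_0)$ outside a fixed ball about $0$. Let $\rho=x_1+A|x|^2$ in the chart, with $A>c_2/c_1^2$. Then $(\rho\circ\gamma)''\ge Ac_1^2-c_2>0$ along these geodesics. For $x$ close enough to $0$, we have $H(x,d\rho(x))>0$, and orthogonalizing $\xi_*$ against $d\rho(x)$ gives one of these geodesics with $\gamma(0)=x$ and $(\rho\circ\gamma)'(0)=0$. This proves (C) in case (b). \qed

\section{Proof of the stability estimate}

We may assume that $0<\delta\le1$. We first find a Heisenberg subgroup of $G$ on which we can work. Choose $\sigma\in\mathfrak g_2^*\setminus0$. The skew-symmetric map $J_\sigma$ on $\mathfrak g_1$, defined by $\langle J_\sigma v,w\rangle=\sigma([v,w])$, is not zero. After rescaling $\sigma$, there are orthonormal $X,Y\in\mathfrak g_1$ with $J_\sigma X=Y$ and $J_\sigma Y=-X$. Then $Z=[X,Y]$ is central and nonzero, and $X,Y,Z$ span the Lie algebra of a Heisenberg subgroup $\mathbb H$. Set
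\[
X_\theta=\cos\theta\,X+\sin\theta\,Y,\qquad Y_\theta=-\sin\theta\,X+\cos\theta\,Y .
\]
Let $\gamma_{g,\theta,\kappa}$ be the curve which starts at $g$ and has velocity $X_{\theta+\kappa t}$ at time $t$. By \eqref{euler}, it is the normal geodesic whose initial covector equals $\langle X_\theta,\cdot\rangle$ on $\mathfrak g_1$ and $\kappa\sigma$ on $\mathfrak g_2$.

Let $\eta_\eps(y)=\eps^{-N}\eta(y/\eps)$, $0<\eps\le1$, be a standard mollifier, and set
\[
f(x)=\int\eta_\eps(y)\,p(y^{-1}x)\,dy=\int\eta_\eps(xw^{-1})\,p(w)\,dw .
\]
Let $\mathcal B$ be a closed ball containing $\supp\eta_\eps\cdot\overline\Omega$ in its interior for all $\eps$. On bounded sets, left translation by $y$ is a measure-preserving flow of a vector field of size $O(|y|)$. Hence
\begin{equation}\label{moll}
\|f\|_{C^k}\le C_k\eps^{-k},\qquad \|f-p\|_{L^2}\le C\eps\|p\|_{H^1},\qquad \|f-p\|_{H^{-1}}\le C\eps\|p\|_{L^2},
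\end{equation}
where the last estimate follows by duality from the same argument applied to a test function.

The projection of $\gamma_{g,\theta,\kappa}$ to $\mathfrak g_1$ is a unit speed arc of curvature $\kappa$. So, for a large fixed $T$, we have $\gamma_{g,\theta,\kappa}(\pm T)\notin\mathcal B$ whenever $g\in\mathcal B$ and $|\kappa|\le1/T$. For these parameters, define
\[
If(g,\theta,\kappa)=\int_{-T}^Tf(\gamma_{g,\theta,\kappa}(t))\,dt .
\]
Left translates of normal geodesics are normal geodesics. By Theorem~\ref{thm_x} and Fubini's theorem, the integral of $f$ is at most $2T\delta$ in absolute value over almost every geodesic near those above, and therefore over all of them, by continuity. Since $\|If\|_{C^4}\le C\eps^{-4}$, interpolation gives
\begin{equation}\label{interp}
\|If\|_{C^3}\le C\|If\|_{C^0}^{1/4}\|If\|_{C^4}^{3/4}\le C\delta^{1/4}\eps^{-3}.
\end{equation}

Next, we differentiate $If$ at $\kappa=0$. A variation of the line $g\exp(tX_\theta)$ has a left-trivialized variation field $\mathcal J(t)\in\mathfrak g$, and the corresponding derivative of $If$ is the integral of $\mathcal J(t)f$ over the line. Moreover, $\mathcal J'+[X_\theta,\mathcal J]$ is the variation of the velocity. Solving this equation, we find that the fields $Z$ and $Y_\theta$, acting on $g$, and the derivatives $\partial_\theta$ and $\partial_\kappa$ give, respectively,
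\[
\mathcal J=Z,\qquad Y_\theta-tZ,\qquad tY_\theta-\tfrac12t^2Z,\qquad \tfrac12t^2Y_\theta-\tfrac16t^3Z .
\]
The fields $Y_\theta$ and $Z$ commute, and
\[
(Y_\theta-tZ)^3+3Z(Y_\theta-tZ)(tY_\theta-\tfrac12t^2Z)+3Z^2(\tfrac12t^2Y_\theta-\tfrac16t^3Z)=Y_\theta^3 .
\]
Consequently,
\begin{equation}\label{ident}
\int_\R(Y_\theta^3f)(g\exp tX_\theta)\,dt=\big(Y_\theta^3+3ZY_\theta\partial_\theta+3Z^2\partial_\kappa\big)If(g,\theta,0).
\end{equation}
Set
\begin{equation}\label{mf}
m(f)=\sup_{g,\theta}\Big(\Big|\int_\R f(g\exp tX_\theta)\,dt\Big|+\Big|\int_\R(Y_\theta^3f)(g\exp tX_\theta)\,dt\Big|\Big).
\end{equation}
A line which meets $\supp f$ can be based at a point of $\mathcal B$. So \eqref{interp} and \eqref{ident} give $m(f)\le C\delta^{1/4}\eps^{-3}$.

We apply Lemma~\ref{lem_h} below to the functions $w\mapsto f(gw)$ on $\mathbb H$. Squaring and integrating over $g$ in a large ball, we get
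\[
\|f\|_{L^2(G)}\le C(\delta^{1/4}\eps^{-3})^{1/3}\eps^{-2/3}=C\delta^{1/12}\eps^{-5/3}.
\]
For $\eps=\delta^{1/32}$, the right-hand side is $C\delta^{1/32}$. Both statements of Theorem~\ref{thm_s} now follow from \eqref{moll}. \qed

\medskip

It remains to prove the following estimate. As in \cite{St,F1}, we use the Fourier transform on the Heisenberg group. Integrals over lines see only the even Hermite modes, and the second term in \eqref{mf} supplies the odd ones.

\begin{lemma}\label{lem_h}
Let $f\in C_c^\infty(\mathbb H)$ be supported in the ball of radius $R$, and let $m=m(f)$ be given by \eqref{mf}, with $g\in\mathbb H$. Then $\|f\|_{L^2(\mathbb H)}\le C_R\,m^{1/3}\|f\|_{C^1}^{2/3}$.
\end{lemma}

\begin{proof}
Write $n=\|f\|_{C^1}$. We use the coordinates $\exp(xX+yY+cZ)$, and set $f^\zeta(x,y)=\int fe^{-i\zeta c}\,dc$ for $\zeta\ne0$. On these functions, the vector fields act as
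\[
X=\partial_x-i\zeta y/2,\qquad Y=\partial_y+i\zeta x/2,\qquad [X,Y]=i\zeta .
\]
For a Schwartz function $\phi$ on $\R^2$, let $Q_\theta(\phi)=\int_\R(e^{tX_\theta}\phi,\phi)_{L^2(\R^2)}\,dt$. In the coordinates $\exp(yY_\theta+cZ)\exp(tX_\theta)$, we have $X_\theta=\partial_t$, and so
\[
Q_\theta(f^\zeta)=\int\Big|\iint f\big(\exp(yY_\theta+cZ)\exp(tX_\theta)\big)e^{-i\zeta c}\,dt\,dc\Big|^2dy .
\]
The integral in $t$ is bounded by $m$ and vanishes unless $|y|+|c|\le C_R$. The same applies to $Y_\theta^3f$. Thus
\begin{equation}\label{Q}
Q_\theta(f^\zeta)+Q_\theta(Y_\theta^3f^\zeta)\le Cm^2 .
\end{equation}

Consider the unitary map of $L^2(\R^2)$ given by
\[
\mathcal W\phi(s,v)=(2\pi)^{-1/2}\int e^{-its}e^{-i\zeta ty/2}\phi(t,y)\,dt\,\Big|_{y=v-s/\zeta}.
\]
It preserves the Schwartz space, and it conjugates $X$ to $is$ and $Y$ to $-\zeta\partial_s$. Also, $Q_0(\phi)=2\pi\int|\mathcal W\phi(0,v)|^2dv$. The operator $\mathcal H=-X^2-Y^2$ becomes $s^2-\zeta^2\partial_s^2$. Its eigenvalues are $(2j+1)|\zeta|$, $j\ge0$, with eigenfunctions $e_j(s)=|\zeta|^{-1/4}h_j(|\zeta|^{-1/2}s)$, where the $h_j$ are the normalized Hermite functions. Expand
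\[
\mathcal Wf^\zeta=\sum_je_j(s)\,c_j(v),\qquad d_j=\|c_j\|_{L^2(\R)}^2 .
\]

We have $[\mathcal H,X]=2i\zeta Y$ and $[\mathcal H,Y]=-2i\zeta X$. So $V_\theta=e^{-i\theta\mathcal H/(2\zeta)}$ satisfies $V_\theta XV_\theta^{-1}=X_\theta$ and $V_\theta YV_\theta^{-1}=Y_\theta$. Therefore
\[
Q_\theta(f^\zeta)=Q_0(V_\theta^{-1}f^\zeta),\qquad Q_\theta(Y_\theta^3f^\zeta)=Q_0(Y^3V_\theta^{-1}f^\zeta).
\]
The operator $V_\theta^{-1}$ multiplies $e_j$ by $e^{i(\operatorname{sgn}\zeta)(j+1/2)\theta}$. Integrating \eqref{Q} over $0\le\theta\le2\pi$ thus removes the cross terms, and gives
\[
\sum_j\big(|\zeta|^{-1/2}h_j(0)^2+|\zeta|^{5/2}h_j'''(0)^2\big)d_j\le Cm^2 .
\]
For even $j$, we have $h_j(0)^2=\pi^{-1/2}2^{-j}\binom{j}{j/2}\ge C^{-1}(j+1)^{-1/2}$. For odd $j$, we have $h_j'''(0)=-(2j+1)\sqrt{2j}\,h_{j-1}(0)$. Hence
\[
\sum_j(j+1)^{-1/2}d_j\le Cm^2\big(|\zeta|^{1/2}+|\zeta|^{-5/2}\big).
\]
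On the other hand, $\sum_j(2j+1)|\zeta|d_j=\|Xf^\zeta\|_{L^2}^2+\|Yf^\zeta\|_{L^2}^2\le Cn^2$. By H\"older's inequality,
\[
\|f^\zeta\|_{L^2}^2\le\Big(\sum_j(j+1)^{-1/2}d_j\Big)^{2/3}\Big(\sum_j(j+1)d_j\Big)^{1/3}\le Cm^{4/3}n^{2/3}(1+\zeta^{-2}).
\]

We use this bound for $\tau\le|\zeta|\le1/\tau$, where $0<\tau\le1$. For the other $\zeta$, we use $\|f^\zeta\|_{L^2}\le Cn$ and $\int\zeta^2\|f^\zeta\|_{L^2}^2d\zeta\le Cn^2$. This gives
\[
\|f\|_{L^2(\mathbb H)}^2\le C\big(n^2\tau+m^{4/3}n^{2/3}\tau^{-1}\big).
\]
If $0<m\le n$, choose $\tau=(m/n)^{2/3}$. If $m=0$, let $\tau\to0$. If $m>n$, the lemma follows from $\|f\|_{L^2}\le Cn$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} G.~Alessandrini and J.~Sylvester, Stability for a multidimensional inverse spectral theorem, \emph{Comm. Partial Differential Equations} 15 (1990).

\bibitem{Ba} H.~Bahouri, Non prolongement unique des solutions d'op\'erateurs ``somme de carr\'es'', \emph{Ann. Inst. Fourier} 36 (1986).

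\bibitem{BK} M.~Belishev and Y.~Kurylev, To the reconstruction of a Riemannian manifold via its spectral data (BC-method), \emph{Comm. Partial Differential Equations} 17 (1992).

\bibitem{BCDKS} M.~Bellassoued, M.~Choulli, D.~Dos Santos Ferreira, Y.~Kian and P.~Stefanov, A Borg--Levinson theorem for magnetic Schr\"odinger operators on a Riemannian manifold, \emph{Ann. Inst. Fourier} 71 (2021).

\bibitem{BQ} J.~Boman and E.~T.~Quinto, Support theorems for real-analytic Radon transforms, \emph{Duke Math. J.} 55 (1987).

\bibitem{CS} M.~Choulli and P.~Stefanov, Stability for the multi-dimensional Borg--Levinson theorem with partial spectral data, \emph{Comm. Partial Differential Equations} 38 (2013).

\bibitem{Da} N.~S.~Dairbekov, The Calder\'on problem for the Heisenberg sub-Laplacian, arXiv:2612.06887.

\bibitem{F1} S.~Flynn, Injectivity of the Heisenberg X-ray transform, \emph{J. Funct. Anal.} 280 (2021).

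\bibitem{F2} S.~Flynn, Injectivity and stability for the sub-Riemannian X-ray transform on H-type groups, arXiv:2312.00594.

\bibitem{Is} H.~Isozaki, Some remarks on the multi-dimensional Borg--Levinson theorem, \emph{J. Math. Kyoto Univ.} 31 (1991).

\bibitem{KK} A.~Katchalov and Y.~Kurylev, Multidimensional inverse problem with incomplete boundary spectral data, \emph{Comm. Partial Differential Equations} 23 (1998).

\bibitem{KKS} O.~Kavian, Y.~Kian and \'E.~Soccorsi, Uniqueness and stability results for an inverse spectral problem in a periodic waveguide, \emph{J. Math. Pures Appl.} 104 (2015).

\bibitem{LL} C.~Laurent and M.~L\'eautaud, Tunneling estimates and approximate controllability for hypoelliptic equations, \emph{Mem. Amer. Math. Soc.} 276 (2022).

\bibitem{MST} M.~Mazzucchelli, M.~Salo and L.~Tzou, A general support theorem for analytic double fibration transforms, arXiv:2306.05906.

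\bibitem{NSU} A.~Nachman, J.~Sylvester and G.~Uhlmann, An $n$-dimensional Borg--Levinson theorem, \emph{Comm. Math. Phys.} 115 (1988).

\bibitem{No} R.~G.~Novikov, Multidimensional inverse spectral problem for the equation $-\Delta\psi+(v(x)-Eu(x))\psi=0$, \emph{Funct. Anal. Appl.} 22 (1988).

\bibitem{OSSU} L.~Oksanen, M.~Salo, P.~Stefanov and G.~Uhlmann, Inverse problems for real principal type operators, \emph{Amer. J. Math.} 146 (2024).

\bibitem{St} R.~S.~Strichartz, $L^p$ harmonic analysis and Radon transforms on the Heisenberg group, \emph{J. Funct. Anal.} 96 (1991).

\bibitem{Ta} D.~Tataru, Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem, \emph{Comm. Partial Differential Equations} 20 (1995).

\bibitem{Zw} M.~Zworski, \emph{Semiclassical Analysis}, Graduate Studies in Mathematics 138, Amer. Math. Soc., 2012.

\end{thebibliography}

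\end{document}
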